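\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Err}{\mathsf E}
\newcommand{\dist}{\mathsf d}
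\newcommand{\sZ}{\mathsf Z}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Sharp Propagation of Chaos for Belavkin Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate at which the conditional state of $n$ out of $N$
continuously observed quantum particles approaches a product of mean-field
filters. The one-particle space is any separable Hilbert space, the
interaction and measurement operators are bounded, and the efficiencies are
arbitrary. For permutation-invariant initial states whose two-particle
marginal is within $\delta$ of $\gamma_0^{\otimes2}$, with $\gamma_0$ of finite
rank, the expected trace-norm error is at most $Cn(\delta+1/N)^{1/2}$. The
constant depends on $\gamma_0$ only through its rank. The exponents known
before, in finite dimension, were $1/4$ for faithful $\gamma_0$ and
exponentially small in the time horizon otherwise. At infinite rank we prove
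convergence without a rate. For product data of any rank, the error is at most
$C\sqrt{n/N}$, uniformly in the dimension and the efficiencies. Qubit examples
attain both bounds. The proofs treat each particle and its record as one site
of a closed system, and combine a cavity comparison with a probabilistic
reversal of the measurement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

When $N$ interacting quantum particles are monitored, the state of a few of
them is conditioned on all $N$ records. Guo \cite{Guo} proved that, in finite
dimension, this state is asymptotically a product of independent one-particle
filters, even for mixed and correlated initial data and inefficient detectors.
That work leaves the size of the error undetermined.

\medskip
\noindent\emph{How far can the rest of the population, through its interaction
and through its records, move the conditional state of $n$ particles?}
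\medskip

Let $\rho_t^{N:n}$ be this conditional state, and let $\gamma^1,\gamma^2,\dots$
be the mean-field filters started at $\gamma_0$ and driven by the innovations
of the interacting system. For permutation-invariant initial states and
$\gamma_0$ of finite rank, we prove
\begin{equation}\label{eq:intro}
 \sup_{t\le T}\E\|\rho_t^{N:n}-\gamma_t^1\otimes\cdots\otimes\gamma_t^n\|_1
 \le Cn\Big(\|\rho_0^{N:2}-\gamma_0^{\otimes2}\|_1+\frac1N\Big)^{1/2},
\end{equation}
and we show that neither the exponent nor the factor $n$ can be improved.

\medskip
\noindent\textbf{Relation to previous work.}
For closed systems, mean-field limits follow from the BBGKY hierarchy
\cite{Spohn} or from the counting method \cite{KP,Pickl}. The latter was
extended to mixed states in \cite{Ana,LW}. For observed systems, Kolokoltsov
\cite{K21,K22} obtained the rate $N^{-1/4}$ for pure product data and perfect
detection; see \cite{BGH,K26} for infinite-dimensional results. In his study
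of fluctuations, Kar \cite{Kar} reached the order $N^{-1/2}$ for pure product
data and perfect detection in finite dimension.

The closest work is \cite{Guo}, where the dimension $d$ and the block size $n$
are fixed. For product data, \cite[Theorem 2.3]{Guo} gives $N^{-1/4}$, and
$N^{-1/2}$ if $\gamma_0$ is faithful. For permutation-invariant data,
\cite[Theorem 2.4]{Guo} gives a bound of the form \eqref{eq:intro} with
exponent $2^{-3-\lceil T/\tau_*\rceil}$ for some $\tau_*>0$, and with exponent
$1/4$ if $\gamma_0$ is faithful. In the faithful cases the constants depend on
the smallest eigenvalue of $\gamma_0$.

\medskip
\noindent\textbf{Two classes of initial data.}
We keep the two regimes of \cite{Guo}. Our principal result is
Theorem~\ref{thm:chaotic}, which contains \eqref{eq:intro}.
Theorem~\ref{thm:product} treats states close to $\gamma_0^{\otimes N}$, without
symmetry. For fixed $n$, $d$ and efficiency, its exponent is the one obtained
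by inserting a pure-state estimate of order $N^{-1/2}$ into the reductions of
\cite{Guo}, and we do not claim that exponent as new. What it adds is the sharp
dependence on $n$, uniformity in the efficiencies, and validity in infinite
dimension. Theorem~\ref{thm:lower} gives the lower bounds.

\medskip
\noindent\textbf{The first mechanism: a cavity that includes the records.}
The linear stochastic Schr\"odinger equation evolves a vector isometrically into
a space of square-integrable functions of the noise \cite{BG,HP}. We use this
to turn the observed system into a closed mean-field system whose sites are
particles together with their records. Its fluctuations are controlled by
adding Pickl's counting functional to a variance functional of the type used
by Carollo and Lesanovsky \cite{CL}. We then disconnect $n$ particles, as in
the cavity method for spin glasses \cite{MPV}. The whole vector changes little
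in norm, and such an estimate survives conditioning.

\medskip
\noindent\textbf{The second mechanism: reversal and exchange.}
If the initial state is correlated, the exterior records may still carry
information about a disconnected particle. A weak measurement can be undone
with positive probability \cite{KU,KJ}. Undoing it on one exterior particle
restores the exchange symmetry between that particle and the disconnected one.
An observable of the disconnected particle can then be traded for an average
over the exterior, and this average concentrates. No logarithm of a state
appears, so small eigenvalues play no role.

Several auxiliary steps are taken or adapted from \cite{Guo}: purifying
$\gamma_0$, adjoining the unobserved channels, passing from common observations
to common innovations, and perturbing the initial state through the linear
equation.

\medskip
\noindent\textbf{Consequences and scope.}
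Product data stay chaotic on blocks of size $n=o(N)$. Permutation-invariant
data with two-particle error $O(1/N)$ and $\gamma_0$ of finite rank stay chaotic
on blocks of size $n=o(\sqrt N)$. Our estimates also hold at stopping times. We
do not treat unbounded interactions or measurement operators, or counting
observation, and the constants grow with $T$.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:framework} states the results. Section~\ref{sec:exact}
develops the cavity comparison and applies it to exact products.
Section~\ref{sec:symmetric} treats permutation-invariant data.
Section~\ref{sec:proofs} proves the three theorems. The appendices contain the
facts about filtering equations and the hierarchy argument used at infinite
rank.

\section{Mathematical framework and main results}\label{sec:framework}

\subsection{States and marginals}

Let $\HH$ be a separable complex Hilbert space and $\HH^N:=\HH^{\otimes N}$. A
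state is a positive operator of trace one. The operator and trace norms are
$\|\cdot\|$ and $\|\cdot\|_1$. We write $A_j$ and $B_{jl}$ for operators acting
on the indicated tensor factors. For a state $\rho^N$ on $\HH^N$, its marginals
on the factors $[n]:=\{1,\dots,n\}$ and on the factor $j$ are $\rho^{N:n}$ and
$\rho^{N:(j)}$. It is \emph{permutation invariant} if it commutes with all
permutations of the factors.

We use two elementary inequalities. For a positive trace-class $S$, a
projection $P$, a state $\Gamma$ and $z\ge0$,
\begin{align}
 \|S-PSP\|_1&\le2\big(\Tr S\cdot\Tr((I-P)S)\big)^{1/2},\label{eq:gentle}\\
 \|S-(\Tr S)\Gamma\|_1&\le2\|S-z\Gamma\|_1.\label{eq:normalize}
\end{align}
The first follows from $S-PSP=(I-P)S+PS(I-P)$ and Cauchy--Schwarz, and the
second from $|\Tr S-z|\le\|S-z\Gamma\|_1$.

\subsection{The continuously observed system}

Fix $T>0$. Let $h$ be self-adjoint on $\HH$, possibly unbounded. Let $V$ be
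bounded and self-adjoint on $\HH\otimes\HH$, and invariant under exchange of the
factors. Let $L^{(1)},\dots,L^{(m)}$ be bounded operators on $\HH$, measured with
efficiencies $\eta_1,\dots,\eta_m\in[0,1]$. Set
\begin{gather*}
 H^N:=\sum_jh_j+\frac1N\sum_{j<l}V_{jl},\qquad
 V^\sigma:=\Tr_2\big(V(I\otimes\sigma)\big),\qquad
 \Lambda:=\sum_k\|L^{(k)}\|^2,\\
 \cD_L(\rho):=L\rho L^*-\tfrac12\{L^*L,\rho\},\qquad
 \cE_L(\rho):=L\rho+\rho L^*-\Tr\big((L+L^*)\rho\big)\rho.
\end{gather*}
Given independent Brownian motions $W^{k,j}$, the $N$-particle Belavkin equation
and its mean-field limit are
\begin{align}
 \dd\rho_t^N&=-\ii[H^N,\rho_t^N]\dd t+\sum_{k,j}\cD_{L_j^{(k)}}(\rho_t^N)\dd t
 +\sum_{k,j}\sqrt{\eta_k}\,\cE_{L_j^{(k)}}(\rho_t^N)\dd W_t^{k,j},\label{eq:N}\\
 \dd\gamma_t^j&=-\ii[h+V^{\xi_t},\gamma_t^j]\dd t
 +\sum_k\cD_{L^{(k)}}(\gamma_t^j)\dd t
 +\sum_k\sqrt{\eta_k}\,\cE_{L^{(k)}}(\gamma_t^j)\dd W_t^{k,j},\label{eq:MF}
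\end{align}
where $\gamma_0^j=\gamma_0$ and $\xi_t:=\E\gamma_t^j$.

Both equations are understood after conjugation by $e^{\ii th}$ on each factor.
This preserves the distances considered below and removes $h$. It turns $V$ and
$L^{(k)}$ into functions of time of constant norm, strongly continuous together
with their adjoints. \emph{From now on $h=0$, and this time dependence is left
implicit.} A solution is an adapted state-valued process, continuous in trace
norm, that satisfies the equation in the space of Hilbert--Schmidt operators.
Unique strong solutions exist by Appendix~\ref{app:filter}; see \cite{K26} for
a general well-posedness theory.

Put $\Gamma_t^n:=\gamma_t^1\otimes\cdots\otimes\gamma_t^n$ and
\[
 \Err_{N,n}:=\sup_\tau\E\|\rho_\tau^{N:n}-\Gamma_\tau^n\|_1,
\]
where $\tau\le T$ ranges over the stopping times of the filtration of $W$. This
dominates the left side of \eqref{eq:intro}. Choosing a hitting time also gives
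\begin{equation}\label{eq:tail}
 \PP\Big(\sup_{t\le T}\|\rho_t^{N:n}-\Gamma_t^n\|_1\ge x\Big)\le\Err_{N,n}/x,
 \qquad x>0.
\end{equation}

\subsection{Main results}

Throughout, $N\ge2$ and $1\le n\le N$. The initial errors are
\[
 \delta_N:=\|\rho_0^N-\gamma_0^{\otimes N}\|_1,\qquad
 \delta_N^{(k)}:=\|\rho_0^{N:k}-\gamma_0^{\otimes k}\|_1,\qquad
 \varepsilon_N:=\delta_N^{(2)}+\frac1N.
\]
The letter $C$ denotes constants that depend only on $T$, $\|V\|$ and $\Lambda$.
Constants $C_r$ may also depend on an integer $r$. In particular, none depends
on $\dim\HH$, on $h$ or on the efficiencies.

\begin{theorem}\label{thm:product}
For all states $\gamma_0$ and $\rho_0^N$,
\[
 \Err_{N,n}\le C\sqrt n\,\big(\delta_N+N^{-1/2}\big).
\]
If $\rho_0^N=\gamma_0^{\otimes N}$, then also
$\E\sup_{t\le T}\|\rho_t^{N:n}-\Gamma_t^n\|_1\le C\sqrt{n/N}$.
\end{theorem}

\begin{theorem}\label{thm:chaotic}
Let $\rho_0^N$ be permutation invariant.
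\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\gamma_0$ has rank $r<\infty$, then
\[
 \Err_{N,n}\le C_r\,n\Big(\delta_N^{(2)}+\frac1N\Big)^{1/2}.
\]
\item If $\gamma_0$ is any fixed state and $\delta_N^{(2)}\to0$, then
$\E\sup_{t\le T}\|\rho_t^{N:n}-\Gamma_t^n\|_1\to0$ for each $n$.
\end{enumerate}
\end{theorem}

In finite dimension, part (i) applies to every $\gamma_0$ and improves both
parts of \cite[Theorem 2.4]{Guo}. The next result shows that the rates are
attained.

\begin{theorem}\label{thm:lower}
Let $\HH=\mathbb C^2$, $\sZ=\operatorname{diag}(1,-1)$, $h=0$, $m=1$,
$L^{(1)}=\sZ/2$, $\eta_1=1$ and $T=1$. There are absolute constants $c>0$ and
$K\ge1$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $V=\sZ\otimes\sZ$, let $\gamma_0$ project onto $(1,1)/\sqrt2$, and let
$\rho_0^N=\gamma_0^{\otimes N}$. For $N\ge K$ and all $n\le N$,
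\[
 \E\|\rho_1^{N:n}-\Gamma_1^n\|_1\ge c\sqrt{n/N}.
\]
\item Let $V=0$ and $KN^{-1/2}\le s\le1/4$. There are a faithful $\gamma_0$ and a
permutation-invariant $\rho_0^N$ such that $\delta_N^{(2)}=4s^2$ and, for all
$n\le N$,
\[
 \E\|\rho_1^{N:n}-\Gamma_1^n\|_1\ge c\min\{1,n\varepsilon_N^{1/2}\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The constant in Theorem~\ref{thm:chaotic}(i) must depend on $r$. Take
$\HH=\mathbb C^d$ with $d\ge N\ge3$, and $\gamma_0=I/d$. Let $\rho_0^N$ be the
mixture of the normalized projections onto the symmetric and antisymmetric
subspaces, with weights $(d+1)/(2d)$ and $(d-1)/(2d)$. By unitary invariance,
its marginals are the corresponding mixtures, so $\delta_N^{(2)}=0$. But
$\rho_0^{N:3}$ is supported on a subspace of dimension $d(d^2+2)/3\le d^3/2$.
Hence $\Err_{N,3}\ge\delta_N^{(3)}\ge1$.
\end{remark}

\section{Exact tensorization: dilation and cavity comparison}\label{sec:exact}

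The first three subsections set up tools for both regimes. The last one applies
them to exact products.

\subsection{The linear representation}\label{subsec:linear}

Split each channel into an observed and an unobserved part,
\[
 M^k:=\sqrt{\eta_k}\,L^{(k)},\qquad M^{m+k}:=\sqrt{1-\eta_k}\,L^{(k)},
 \qquad 1\le k\le m,
\]
so that $\sum_{a=1}^{2m}\|M^a\|^2=\Lambda$. The signal
$b(\rho):=(\Tr((M^k+M^{k*})\rho))_{k\le m}$ is linear in $\rho$, with
$|b(\rho)|\le2\sqrt\Lambda\|\rho\|_1$.

Let $\mathbb W$ be Wiener measure on $\mathsf X:=C_0([0,T];\mathbb R^{2m})$, and
$\Q:=\mathbb W^{\otimes N}$. The coordinates on $\mathsf X^N$ are
$X^j=(Y^j,U^j)$, where $Y^j$ holds the $m$ observed components. Let $(\cY_t)$ be
the augmented filtration of $(Y^j)_j$, and let $\E_U$ denote integration over
all the $U^j$. Below, $\tau$ is a $(\cY_t)$-stopping time bounded by $T$.

Choose a separable Hilbert space $\KK$ and $\Psi_0\in\HH^N\otimes\KK$ with
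$\Tr_\KK\proj{\Psi_0}=\rho_0^N$. For a bounded, strongly continuous Hamiltonian
$H_t$ on $\HH^N$, solve
\begin{equation}\label{eq:SSE}
 \dd\Psi_t=\Big(-\ii H_t-\frac12\sum_{a,j}M_j^{a*}M_j^a\Big)\Psi_t\,\dd t
 +\sum_{a,j}M_j^a\Psi_t\,\dd X_t^{a,j}.
\end{equation}
We write $|\Psi_t|$ for the pathwise norm and
$\|\Psi_t\|:=(\E_\Q|\Psi_t|^2)^{1/2}$. Set
\begin{equation}\label{eq:filter}
 \widehat\rho_t:=\E_U\Tr_\KK\proj{\Psi_t},\qquad Z_t:=\Tr\widehat\rho_t,\qquad
 \rho_t:=\widehat\rho_t/Z_t,\qquad \PP:=Z_T\,\Q\ \text{ on }\cY_T.
\end{equation}

\begin{lemma}\label{lem:linear}
The processes $|\Psi_t|^2$ and $Z_t$ are continuous $\Q$-martingales, and
$Z_t>0$. We have $\widehat\rho_t=\Phi_t(\rho_0^N)$, where $\Phi_t$ is a positive
linear map from trace-class operators to random trace-class operators and does
not depend on the purification. For $H=H^N$, the processes
$W^j:=Y^j-\int_0^\cdot b(\rho_s^{(j)})\dd s$ are independent Brownian motions
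under $\PP$, and $\rho$ solves \eqref{eq:N}.
\end{lemma}

This is standard, and Appendix~\ref{app:filter} recalls the proof. We use this
realization of $\rho^N$ and $W$, and write $\E$ for $\E_\PP$. If $-D\le B\le D$,
then positivity applied to $D\pm B$ gives
\begin{equation}\label{eq:domination}
 \|\Phi_t(B)\|_1\le\Tr\Phi_t(D),
\end{equation}
and the right side is a $\Q$-martingale with mean $\Tr D$.

Let $\Pi_t(Y)$ be the normalized state \eqref{eq:filter} for a single particle
with Hamiltonian $v_t:=V^{\xi_t}$ and initial state $\gamma_0$. The filters fed
with the actual records, and their product, are
\[
 \overline\gamma_t^j:=\Pi_t(Y^j),\qquad
 \overline\Gamma_t^n:=\overline\gamma_t^1\otimes\cdots\otimes\overline\gamma_t^n.
\]
The next lemma, also proved in Appendix~\ref{app:filter}, lets us work with
$\overline\Gamma^n$ in place of $\Gamma^n$.

\begin{lemma}\label{lem:innovation}
With
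$\Delta_t:=\big(\sum_{j\le n}\|\rho_t^{N:(j)}-\overline\gamma_t^j\|_1^2\big)^{1/2}$,
\[
 \E\sup_{t\le T}\|\overline\Gamma_t^n-\Gamma_t^n\|_1\le C\int_0^T\E\Delta_t\,\dd t.
\]
\end{lemma}

We next compare two Hamiltonians. The estimate does not depend on the number of
noises.

\begin{lemma}\label{lem:comparison}
Let $\Psi,\Psi'$ solve \eqref{eq:SSE} with Hamiltonians $H,H'$ and the same
initial vector. Then
\begin{equation}\label{eq:duhamel}
 \dist(\Psi,\Psi'):=\sup_\tau\|\Psi_\tau-\Psi'_\tau\|
 \le\int_0^T\|(H_t-H'_t)\Psi'_t\|\,\dd t.
\end{equation}
Moreover, with $\PP$ the law associated with $\Psi$,
\begin{equation}\label{eq:conditioning}
 \E_\PP\|\rho_\tau-\rho'_\tau\|_1^2\le4\,\dist(\Psi,\Psi')^2,\qquad
 \E_\Q\|\widehat\rho_\tau-\widehat\rho'_\tau\|_1\le2\,\dist(\Psi,\Psi').
\end{equation}
\end{lemma}

\begin{proof}
Put $e:=\Psi-\Psi'$ and $k_t:=\|(H_t-H'_t)\Psi'_t\|$. By It\^o's formula,
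$|e_t|^2$ is the sum of a martingale and
$2\int_0^t\operatorname{Im}\langle e_s,(H_s-H'_s)\Psi'_s\rangle\dd s$. Thus
$\|e_t\|^2\le2\int_0^t\|e_s\|k_s\dd s$, which implies
$\|e_t\|\le\int_0^tk_s\dd s$. Optional stopping then gives
$\|e_\tau\|^2\le2\int_0^T\|e_s\|k_s\dd s\le(\int_0^Tk_s\dd s)^2$.

For nonzero vectors $\psi,\psi'$ of a Hilbert space,
\[
 \Big\|\frac{\proj\psi}{|\psi|^2}-\frac{\proj{\psi'}}{|\psi'|^2}\Big\|_1
 =\frac{2\operatorname{dist}(\psi,\mathbb C\psi')}{|\psi|},\qquad
 \big\|\proj\psi-\proj{\psi'}\big\|_1\le(|\psi|+|\psi'|)|\psi-\psi'|.
\]
Fix the observed paths and apply these relations to $\Psi_\tau,\Psi'_\tau$ as
elements of $L^2(\dd U;\HH^N\otimes\KK)$, where their squared norms are
$Z_\tau,Z'_\tau$. Partial traces contract the trace norm, and $\PP$ has density
$Z_\tau$ on $\cY_\tau$. Integration yields \eqref{eq:conditioning}.
\end{proof}

\subsection{Cavity dynamics as a closed system}\label{subsec:closed}

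Define the centered interaction
\[
 w_t:=V-v_t\otimes I-I\otimes v_t+\Tr(v_t\xi_t)I.
\]
It satisfies $\|w_t\|\le4\|V\|$ and $\Tr_2(w_t(I\otimes\xi_t))=0$. For
$J\subset[N]$, omitting time indices, put
\begin{equation}\label{eq:cavity}
 H^J:=\sum_{j=1}^Nv_j+K^J,\qquad
 K^J:=\frac1N\sum_{\substack{j<l\\ j,l\notin J}}w_{jl}-\frac1N\sum_{j\notin J}v_j.
\end{equation}
Let $\Psi^J$ solve \eqref{eq:SSE} with Hamiltonian $H^J$. The particles in $J$
then feel only the mean field, and we call the others \emph{exterior}. Since
$H^\emptyset-H^N$ is a real scalar, $\Psi^\emptyset$ produces the true state
$\rho^N$ and the true law $\PP$.

Let $\hh_t$ be the space of square-integrable $\HH$-valued functions on
$(\mathsf X,\mathbb W)$ that depend on the path up to time $t$, and let
$\hh:=\hh_T$. Let $u_{t,s}:\hh_s\to\hh_t$ be the solution map of the
one-particle equation \eqref{eq:SSE} with Hamiltonian $v$. It is an isometry
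because the squared norm is a martingale, and $u_{t,s}u_{s,s'}=u_{t,s'}$. Set
\[
 \iota_t:=u_{T,t},\qquad g:=\iota_0\gamma_0\iota_0^*,\qquad
 \Theta_t^J:=\iota_t^{\otimes N}\Psi_t^J\in\hh^{\otimes N}\otimes\KK.
\]
Thus $g$ is a state on $\hh$ with the same rank as $\gamma_0$. A bounded
operator $B$ on $\hh\otimes\hh$ is called \emph{centered} if
$\Tr_2(B(I\otimes g))=0$.

\begin{lemma}\label{lem:closed}
Let $\widetilde v_t:=\iota_tv_t\iota_t^*$ and
$\widetilde w_t:=\iota_t^{\otimes2}w_t(\iota_t^*)^{\otimes2}$, and define
$\widetilde K^J$ from them as in \eqref{eq:cavity}. Then $\widetilde w_t$ is
centered, and
\[
 \ii\,\partial_t\Theta_t^J=\widetilde K_t^J\Theta_t^J.
\]
\end{lemma}

\begin{proof}
By the product rule on elementary tensors, $u_{t,s}^{\otimes N}$ is the solution
map of \eqref{eq:SSE} with Hamiltonian $\sum_jv_j$. Variation of constants gives
\[
 \Psi_t^J=u_{t,0}^{\otimes N}\Psi_0
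 -\ii\int_0^tu_{t,s}^{\otimes N}K_s^J\Psi_s^J\,\dd s.
\]
Indeed, by the stochastic Fubini theorem both sides solve that equation with
the source $-\ii K^J\Psi^J$. The integrand is norm continuous in $s$. Apply
$\iota_t^{\otimes N}$, and use $\iota_tu_{t,s}=\iota_s$ and
$\iota_s^{\otimes N}K_s^J=\widetilde K_s^J\iota_s^{\otimes N}$. This gives the
equation for $\Theta^J$.

Next, $\iota_t^*g\iota_t=u_{t,0}\gamma_0u_{t,0}^*$. The marginal of this state
on $\HH$ solves the Lindblad equation with Hamiltonian $v$, so it equals
$\xi_t$. Hence
$\Tr_2(\widetilde w_t(I\otimes g))=\iota_t\Tr_2(w_t(I\otimes\xi_t))\iota_t^*=0$.
\end{proof}

Suppose that $\rho_0^N$ is permutation invariant. The marginal $\varrho_t$ of
$\Theta_t^J$ on the exterior sites solves the von Neumann equation with the
symmetric Hamiltonian $\widetilde K^J$. It is therefore permutation invariant.
Since $\iota_0$ is an isometry, its $k$-site marginals satisfy
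\begin{equation}\label{eq:initial}
 \|\varrho_0^{(k)}-g^{\otimes k}\|_1=\delta_N^{(k)}.
\end{equation}

\subsection{Fluctuations of exterior averages}

\begin{proposition}\label{prop:fluct}
Let $\rho_0^N$ be permutation invariant and let $\gamma_0$ have rank $r<\infty$.
For all $J\subset[N]$, $j\in[N]$, $t\le T$ and centered $B$,
\[
 \Big\|\frac1N\sum_{l\notin J\cup\{j\}}B_{jl}\Theta_t^J\Big\|
 \le C_r\|B\|\,\varepsilon_N^{1/2}.
\]
\end{proposition}

\begin{proof}
We may assume $J\ne[N]$. Write $\Theta=\Theta_t^J$. Let $p$ be the support
projection of $g$, and $q:=I-p$. Choose a self-adjoint Hilbert--Schmidt
orthonormal basis $(e_a)_{a\le r^2}$ of the operators on $p\hh$, extended by
zero. Set
\[
 F_a:=e_a-\Tr(ge_a)I,\qquad \overline F_a:=\frac1N\sum_{l\notin J}F_{a,l},\qquad
 \alpha:=\|q_l\Theta\|^2\quad(l\notin J).
\]
By symmetry, $\alpha$ does not depend on $l$. Consider the functional
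\[
 \cN:=\alpha+\sum_a\|\overline F_a\Theta\|^2+\frac1N.
\]

We first show that, for all $j$ and all centered $B$,
\begin{equation}\label{eq:static}
 \Big\|\frac1N\sum_{l\notin J\cup\{j\}}B_{jl}\Theta\Big\|\le C_r\|B\|\sqrt{\cN}.
\end{equation}
Take $\|B\|=1$ and write $B_{jl}=B_{jl}q_l+q_lB_{jl}p_l+p_lB_{jl}p_l$. The first
term contributes at most $\sqrt\alpha$. For the second, if $l\ne l'$, then
\[
 |\langle q_lB_{jl}p_l\Theta,\,q_{l'}B_{jl'}p_{l'}\Theta\rangle|
 =|\langle q_lB_{jl}p_l\,q_{l'}\Theta,\,q_{l'}B_{jl'}p_{l'}\,q_l\Theta\rangle|
 \le\alpha.
\]
It therefore contributes at most $(\alpha+1/N)^{1/2}$. For the third, put
$B^a:=\Tr_2(B(I\otimes e_a))$, so that $\|B^a\|\le\|e_a\|_1\le\sqrt r$.
Centering says that $\sum_a\Tr(ge_a)B^a=0$. Hence
\[
 p_lB_{jl}p_l=\sum_aB_j^ae_{a,l}=\sum_aB_j^aF_{a,l}.
\]
Since $\|F_a\|\le2$, this term contributes at most
$\sqrt r\sum_a(\|\overline F_a\Theta\|+2/N)$. This proves \eqref{eq:static}.

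We now differentiate $\cN$. For $j\notin J$, the part of $\widetilde K^J$ that
acts on site $j$ is
\[
 D_j:=\frac1N\sum_{l\notin J\cup\{j\}}\widetilde w_{jl}-\frac1N\widetilde v_j.
\]
By Lemma~\ref{lem:closed} and \eqref{eq:static},
\[
 |\partial_t\alpha|=|\langle\Theta,[D_j,q_j]\Theta\rangle|
 \le2\|D_j\Theta\|\sqrt\alpha\le C_r\cN.
\]
The commutator $[\widetilde w,F_a\otimes I]$ is also centered, so
\eqref{eq:static} gives $\|[D_j,F_{a,j}]\Theta\|\le C_r\sqrt\cN$. As
$[\widetilde K^J,\overline F_a]=N^{-1}\sum_{j\notin J}[D_j,F_{a,j}]$, we obtain
\[
 \big|\partial_t\|\overline F_a\Theta\|^2\big|
 \le2\|\overline F_a\Theta\|\,\|[\widetilde K^J,\overline F_a]\Theta\|\le C_r\cN.
\]
At time zero, \eqref{eq:initial} gives $\alpha\le\delta_N^{(1)}\le\delta_N^{(2)}$.
Expanding the square and using $\Tr(gF_a)=0$ gives
$\|\overline F_a\Theta_0^J\|^2\le4\varepsilon_N$. Gronwall's lemma yields
$\cN\le C_r\varepsilon_N$ on $[0,T]$, and \eqref{eq:static} concludes the proof.
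\end{proof}

\subsection{Conclusion for exact products}

\begin{proposition}\label{prop:exact}
If $\rho_0^N=\gamma_0^{\otimes N}$, with $\gamma_0$ of any rank, then
\[
 \sup_\tau\E\|\rho_\tau^{N:n}-\overline\Gamma_\tau^n\|_1^2\le Cn/N.
\]
\end{proposition}

\begin{proof}
As in \cite[Section 3.2]{Guo}, purify $\gamma_0$ by $\phi_0\in\HH\otimes\HH$ and
let all coefficients act trivially on the added factors. Tracing these factors
out maps the lifted $\xi$, $\Pi$ and $\widehat\rho^N$ to the original ones. The
law $\PP$ and the numbers $\|V\|,\Lambda$ are unchanged. We may thus assume that
$\gamma_0=\proj{\phi_0}$ and $\Psi_0=\phi_0^{\otimes N}$.

Take $J=[n]$. Then $\Psi_t^J$ is the tensor product of
$(u_{t,0}\phi_0)^{\otimes n}$ with an exterior vector, so the associated
conditional state has $n$-particle marginal $\overline\Gamma_t^n$. Here $g=p$ has
rank one, and $p_j\Theta^J=\Theta^J$ for $j\in J$. We have
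\[
 (\widetilde K^\emptyset-\widetilde K^J)\Theta^J
 =\sum_{j\le n}\Big(\frac1N\sum_{l>n}\widetilde w_{jl}\Theta^J\Big)
 +\frac1N\sum_{j<l\le n}\widetilde w_{jl}\Theta^J
 -\frac1N\sum_{j\le n}\widetilde v_j\Theta^J.
\]
Centering and exchange symmetry give
$p_j\widetilde w_{jl}p_j=p_l\widetilde w_{jl}p_l=0$. The $j$-th term of the first
sum therefore lies in the range of $q_j\prod_{i\in J\setminus\{j\}}p_i$. These $n$
terms are orthogonal, and each has norm at most $CN^{-1/2}$ by
Proposition~\ref{prop:fluct} with $r=1$. Likewise, the $(j,l)$ term of the second
sum lies in the range of $q_jq_l\prod_{i\in J\setminus\{j,l\}}p_i$, so these terms
are orthogonal too. Consequently
\[
 \|(H_t^\emptyset-H_t^J)\Psi_t^J\|
 =\|(\widetilde K_t^\emptyset-\widetilde K_t^J)\Theta_t^J\|
 \le C\sqrt{n/N}+5\|V\|\,n/N.
\]
Lemma~\ref{lem:comparison} and a partial trace finish the proof.
\end{proof}

\section{Propagation of chaos under permutation invariance}\label{sec:symmetric}

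In this section $\rho_0^N$ is permutation invariant. Define
\[
 \ff_N:=\frac1N+\sup\Big\|\frac1N\sum_{l\notin J\cup\{j\}}B_{jl}\Theta_t^J\Big\|,
\]
where the supremum is over $t\le T$, $|J|\le N/2$, $j\notin J$ and centered $B$
with $\|B\|\le1$. Fix a projection $P$ on $\HH$, of finite rank $r$ and commuting
with $\gamma_0$, such that
\[
 \theta:=\Tr((I-P)\gamma_0)\le1/2.
\]

\begin{proposition}\label{prop:symmetric}
For $n\le N/2$,
\[
 \sup_\tau\E\|\rho_\tau^{N:n}-\overline\Gamma_\tau^n\|_1
 \le Cn\Big(r^3\ff_N+\big(\theta+\delta_N^{(2)}\big)^{1/2}\Big).
\]
\end{proposition}

The number $\ff_N$ enters in two ways. Let $|J|\le N/2$. First, for $l\notin J$,
\[
 K^J-K^{J\cup\{l\}}=\frac1N\sum_{i\notin J\cup\{l\}}w_{li}-\frac1Nv_l.
\]
By \eqref{eq:duhamel} with $\Psi'=\Psi^J$, disconnecting one more particle costs
\begin{equation}\label{eq:one-more}
 \dist(\Psi^J,\Psi^{J\cup\{l\}})\le4T\|V\|\,\ff_N.
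\end{equation}
Second, for any bounded $O$ on $\hh$, the operator $I\otimes(O-\Tr(gO))$ is
centered. Since $\Theta_T^J=\Psi_T^J$, this gives
\begin{equation}\label{eq:average}
 \Big\|\Big(\frac1{N-|J|}\sum_{l\notin J}O_l-\Tr(gO)\Big)\Psi_T^J\Big\|
 \le4\|O\|\,\ff_N.
\end{equation}

\subsection{Reversing one measurement}

\begin{lemma}\label{lem:reversal}
There are a probability density $\omega$ on $(\mathsf X,\mathbb W)$ and a
measurable family $(R(x))_{x\in\mathsf X}$ of operators on $\HH$, with
$\|R(x)\|^2\le4re^{4\Lambda T}$, such that the multiplication operator $R$ on
$\hh$ satisfies
\[
 R\,\iota_0\psi=\sqrt\omega\,P\psi,\qquad\psi\in\HH.
\]
\end{lemma}

\begin{proof}
Put $G:=-\ii v-\frac12\sum_aM^{a*}M^a$, so that $\psi_t:=u_{t,0}\psi$ solves
$\dd\psi_t=G\psi_t\dd t+\sum_aM^a\psi_t\dd X_t^a$. Consider the dual equation
\[
 \dd\zeta_t=\Big(-G^*+\sum_a(M^{a*})^2\Big)\zeta_t\,\dd t
 -\sum_aM^{a*}\zeta_t\,\dd X_t^a.
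\]
It\^o's formula gives $\dd\langle\zeta_t,\psi_t\rangle=0$ and
$\partial_t\E_{\mathbb W}|\zeta_t|^2\le4\Lambda\,\E_{\mathbb W}|\zeta_t|^2$.

Let $\zeta^1,\dots,\zeta^r$ start from an orthonormal basis of $P\HH$, and set
$R_0:=\sum_i|\zeta_0^i\rangle\langle\zeta_T^i|$. For each $\psi$ we have
$R_0\psi_T=P\psi$ almost surely. Also
$\E_{\mathbb W}\|R_0\|^2\le re^{4\Lambda T}$, so the event
$E:=\{\|R_0\|^2\le2re^{4\Lambda T}\}$ has probability at least $1/2$. Take
$\omega:=\mathbf 1_E/\mathbb W(E)$ and $R:=\sqrt\omega\,R_0$.
\end{proof}

For $A=PAP$, put $A^\sharp:=R^*AR$. This operator on the final particle and its
record reads off the initial observable $A$:
\begin{equation}\label{eq:sharp}
 \|A^\sharp\|\le Cr\|A\|,\qquad\Tr(gA^\sharp)=\Tr(\gamma_0A).
\end{equation}

\subsection{The information in the exterior records}

Let $\chi^J$ start from $\Psi_0$ and solve the equation for $\Psi^J$ with all
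terms acting on the sites in $J$ deleted. It depends only on the exterior paths.
The two groups of sites evolve independently, so
\begin{equation}\label{eq:factor}
 \Psi_t^J=u_{t,0}^{\otimes J}\chi_t^J.
\end{equation}
Let $\sigma_t^J$ be the pathwise partial trace of $\proj{\chi_t^J}$ over $\KK$ and
the exterior copies of $\HH$. It is the unnormalized initial state of the
particles in $J$, conditioned on all exterior paths up to time $t$.

Every bounded operator on the sites in $J$ maps solutions of the equation for
$\chi^J$ to solutions. This has two consequences. First, by polarization,
$\sigma^J$ is a $\Q$-martingale, whose mean is the $J$-marginal of $\rho_0^N$.
Second, $\sigma_t^J$ is almost surely invariant under permutations of $J$.
Indeed, such a permutation maps $\Psi_0$ to another purification of $\rho_0^N$,
and $\Tr_\KK\proj{\chi_t^J}$ does not depend on the purification.

\begin{lemma}\label{lem:information}
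For $J=[n]$ with $n\le N/2$,
\[
 \E_\Q\big\|\sigma_T^J-(\Tr\sigma_T^J)\gamma_0^{\otimes n}\big\|_1
 \le Cn\Big(r^3\ff_N+\big(\theta+\delta_N^{(2)}\big)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
Let $S_j$ be the marginal of $\sigma_T^J$ on the first $j$ sites, with
$S_0:=\Tr\sigma_T^J$. By telescoping, it suffices to prove, for each $j\le n$,
\begin{equation}\label{eq:telescope}
 \E_\Q\|S_j-S_{j-1}\otimes\gamma_0\|_1
 \le Cr^3\ff_N+5\big(\theta+\delta_N^{(2)}\big)^{1/2}.
\end{equation}
Fix $A=PAP$ with $\|A\|\le1$. Let $f$ be a measurable, countably valued function
of all the exterior paths, whose values are operators of norm at most one on the
sites $1,\dots,j-1$. For $l>n$, define
\[
 O^l:=f\,\big(A_jP_l^\sharp-P_jA_l^\sharp\big),\qquad \|O^l\|\le Cr.
\]
Inner products in this proof include integration over the exterior paths.

\emph{Step 1: exchange.} Put $\chi:=\chi_T^J$, and let $\chi'$ be obtained by
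applying $\iota_0$ to site $l$ of $\chi_T^{J\cup\{l\}}$. By \eqref{eq:factor} and
\eqref{eq:one-more},
\[
 \|\chi-\chi'\|=\|\Psi_T^J-\Psi_T^{J\cup\{l\}}\|\le C\ff_N.
\]
The operator $f$ commutes with $R_l$ and $R_l^*$, so Lemma~\ref{lem:reversal}
gives
\[
 \langle\chi',O^l\chi'\rangle
 =\E_\Q\Big[\omega(X^l)\Tr\Big(\sigma_T^{J\cup\{l\}}f\,(A_jP_l-P_jA_l)\Big)\Big].
\]
The trace vanishes almost surely, because the transposition of the sites $j$ and
$l$ fixes $\sigma_T^{J\cup\{l\}}$ and each value of $f$. This holds even though
$f$ depends on $X^l$. Hence $|\langle\chi,O^l\chi\rangle|\le Cr\ff_N$.

\emph{Step 2: averaging.} Average this bound over $l>n$. By \eqref{eq:factor},
the estimate \eqref{eq:average} also holds with $\chi$ in place of $\Psi_T^J$. In
view of \eqref{eq:sharp}, we may replace the averages of $P_l^\sharp$ and
$A_l^\sharp$ by $1-\theta$ and $\Tr(\gamma_0A)$, at a cost of $Cr\ff_N$. With
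$\gamma':=P\gamma_0/(1-\theta)$, this gives
\[
 \Big|\E_\Q\Tr\Big(S_j\,f\,\big(A_j-\Tr(\gamma'A)P_j\big)\Big)\Big|\le Cr\ff_N.
\]
Take the supremum over $f$. Trace duality and separability of the trace class
yield
\[
 \E_\Q\big\|\Tr_j(S_jA_j)-\Tr(\gamma'A)\Tr_j(S_jP_j)\big\|_1\le Cr\ff_N.
\]
Expanding site $j$ in the $r^2$ matrix units of $P\HH$, we obtain
\begin{equation}\label{eq:compressed}
 \E_\Q\big\|P_jS_jP_j-\Tr_j(S_jP_j)\otimes\gamma'\big\|_1\le Cr^3\ff_N.
\end{equation}

\emph{Step 3: removing the projection.} Let $a:=\Tr((I-P_j)S_j)$. The martingale
property gives $\E_\Q S_0=1$ and
\[
 \E_\Q a=\Tr((I-P)\rho_0^{N:1})\le\min\{1,\theta+\delta_N^{(2)}\}.
\]
By \eqref{eq:gentle}, $\|S_j-P_jS_jP_j\|_1\le2\sqrt{aS_0}$. Furthermore
$\|S_{j-1}-\Tr_j(S_jP_j)\|_1=a$ and $\|\gamma'-\gamma_0\|_1=2\theta$. Together
with \eqref{eq:compressed} and Cauchy--Schwarz, these prove
\eqref{eq:telescope}.
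\end{proof}

\subsection{Return to the interacting system}

\begin{proof}[Proof of Proposition~\ref{prop:symmetric}]
Take $J=[n]$. Let $\Phi_t^n$ be the map of Lemma~\ref{lem:linear} for the first
$n$ particles with Hamiltonian $\sum_{j\le n}v_j$. It involves only
$Y^1,\dots,Y^n$, so it can be applied to functions of the exterior paths by
freezing those paths. Set
\[
 B_t:=\E_U\big[\sigma_t^J-(\Tr\sigma_t^J)\gamma_0^{\otimes n}\big],\qquad
 D_t:=\E_\Q\big[\,|B_T|\ \big|\ \cY_t\big].
\]
Since $B$ is a martingale, $-D_t\le B_t\le D_t$.

Let $\widehat\rho_t^{J:n}$ be the $n$-particle marginal of the unnormalized state
associated with $\Psi^J$. By \eqref{eq:factor}, it equals
$\Phi_t^n(\E_U\sigma_t^J)$. Also, $\Phi_t^n(\gamma_0^{\otimes n})$ is a positive
multiple of $\overline\Gamma_t^n$. Thus, for a continuous process $z_t\ge0$,
\[
 \|\widehat\rho_t^{J:n}-z_t\overline\Gamma_t^n\|_1=\|\Phi_t^n(B_t)\|_1
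 \le\Tr\Phi_t^n(D_t)=\E_\Q\big[\Tr\Phi_T^n(|B_T|)\ \big|\ \cY_t\big].
\]
We used \eqref{eq:domination}, and then the independence of the two groups of
paths. The first and last expressions have continuous versions, so the
inequality holds for all $t$ simultaneously. Optional stopping gives
\[
 \E_\Q\|\widehat\rho_\tau^{J:n}-z_\tau\overline\Gamma_\tau^n\|_1\le\E_\Q\|B_T\|_1.
\]
Using \eqref{eq:normalize} and then \eqref{eq:conditioning}, we deduce
\[
 \E\|\rho_\tau^{N:n}-\overline\Gamma_\tau^n\|_1
 \le2\,\E_\Q\|\widehat\rho_\tau^{N:n}-z_\tau\overline\Gamma_\tau^n\|_1
 \le4\,\dist(\Psi^\emptyset,\Psi^J)+2\,\E_\Q\|B_T\|_1.
\]
Applying \eqref{eq:one-more} $n$ times bounds the first term by $Cn\ff_N$.
Jensen's inequality and Lemma~\ref{lem:information} bound the second.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

By relabeling, Propositions~\ref{prop:exact} and~\ref{prop:symmetric} with $n=1$
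apply to each particle.

\subsection{Approximately tensorized data}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We use the transfer argument of \cite[Section 5.1]{Guo} at stopping times. Mark
with $\circ$ the objects built from the initial state $\gamma_0^{\otimes N}$. By
\eqref{eq:domination} and optional stopping,
$\E_\Q\|\widehat\rho_\tau^N-\widehat\rho_\tau^\circ\|_1\le\delta_N$. With
\eqref{eq:normalize}, this implies
\[
 \E\|\rho_\tau^N-\rho_\tau^\circ\|_1\le2\delta_N,\qquad
 |\E F-\E_{\PP^\circ}F|\le\delta_N
\]
for every $\cY_T$-measurable $F$ with $0\le F\le2$. The filters
$\overline\gamma^j$ are the same functions of the records in both systems.
Proposition~\ref{prop:exact} therefore gives
\[
 \E\|\rho_\tau^{N:n}-\overline\Gamma_\tau^n\|_1\le3\delta_N+C\sqrt{n/N}.
\]
Next, $\Delta_t\le\sqrt n\,\|\rho_t^N-\rho_t^\circ\|_1+\Delta_t^\circ$, where
$\Delta_t^\circ\le2\sqrt n$ and $\E_{\PP^\circ}(\Delta_t^\circ)^2\le Cn/N$. Hence
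$\E\Delta_t\le3\sqrt n\,\delta_N+C\sqrt{n/N}$, and Lemma~\ref{lem:innovation}
yields the first assertion.

For exact products, Proposition~\ref{prop:exact} at a hitting time gives
\[
 \PP\Big(\sup_{t\le T}\|\rho_t^{N:n}-\overline\Gamma_t^n\|_1\ge x\Big)
 \le\min\Big\{1,\frac{Cn}{Nx^2}\Big\}.
\]
Integrate over $x>0$ and apply Lemma~\ref{lem:innovation} again.
\end{proof}

\subsection{Permutation-invariant data}

\begin{proof}[Proof of Theorem~\ref{thm:chaotic}]
We may assume $n\le N/2$, since otherwise $n\varepsilon_N^{1/2}\ge1/2$ while
$\Err_{N,n}\le2$. Proposition~\ref{prop:symmetric}, Lemma~\ref{lem:innovation} and
the bound $\Delta_t\le\sum_{j\le n}\|\rho_t^{N:(j)}-\overline\gamma_t^j\|_1$ give
\begin{equation}\label{eq:master}
 \Err_{N,n}\le Cn\Big(r^3\ff_N+\big(\theta+\delta_N^{(2)}\big)^{1/2}\Big).
\end{equation}
For (i), let $P$ be the support projection of $\gamma_0$. Then $\theta=0$, and
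$\ff_N\le C_r\varepsilon_N^{1/2}$ by Proposition~\ref{prop:fluct}.

For (ii), Lemma~\ref{lem:infinite} shows that $\ff_N\to0$. Thus
$\limsup_N\Err_{N,n}\le Cn\sqrt\theta$ by \eqref{eq:master}. Finite-rank spectral
projections of $\gamma_0$ make $\theta$ arbitrarily small, so $\Err_{N,n}\to0$.
The claim follows from \eqref{eq:tail} and bounded convergence.
\end{proof}

\subsection{Lower bounds}

In the setting of Theorem~\ref{thm:lower}, use the basis $x\in\{\pm1\}^N$ that
diagonalizes all the $\sZ_j$. The solution of \eqref{eq:SSE} is
\[
 \Psi_t(x)=e^{-\ii tH^N(x)}\prod_je^{x_jY_t^j/2-t/4}\;\Psi_0(x).
\]
Hence $\PP$ is the law of $Y_t^j=x_jt+B_t^j$, where the hidden spins $x$ are drawn
from the diagonal of $\rho_0^N$ and the $B^j$ are independent Brownian motions.
The diagonal of $\rho_t^N$ is the posterior law of $x$. All constants in this
subsection are absolute.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
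Here $\Tr(\sZ\xi_t)=0$, so $v_t=0$. The posterior law is a product, so
$b(\rho_t^{N:(j)})=b(\overline\gamma_t^j)$, and $\gamma^j=\overline\gamma^j$ by
uniqueness. The posterior means $\mu_j:=\tanh Y_1^j$ are i.i.d., symmetric and
nondegenerate. We have $\Gamma_1^n=\proj\phi$, where $\phi$ is the square root of
the posterior law of $x_1,\dots,x_n$. Put
\[
 S:=\sum_{j\le n}(\sZ_j-\mu_j),\qquad a:=\sum_{j\le n}\mu_j+\sum_{l>n}x_l,\qquad
 G:=\frac1N\Big(\frac{S^2}2+aS\Big).
\]
For fixed exterior spins, $H^N=((S+a)^2-N)/(2N)$ differs from $G$ by a scalar.
Therefore
\[
 \rho_1^{N:n}=\E\big[e^{-\ii G}\proj\phi e^{\ii G}\ \big|\ \cY_1\big].
\]

The vector $\phi':=S\phi/\sqrt n$ is orthogonal to $\phi$ and has norm at most
one, so $\|\rho_1^{N:n}-\Gamma_1^n\|_1\ge|\langle\phi',\rho_1^{N:n}\phi\rangle|$.
Taylor's formula and $|G\phi|^2\le|G^2\phi|$ give
\[
 \big|\langle\phi',e^{-\ii G}\phi\rangle\langle e^{-\ii G}\phi,\phi\rangle
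 +\ii\langle\phi',G\phi\rangle\big|\le\tfrac32|G^2\phi|.
\]
In the state $\phi$, the observable $S$ is a sum of $n$ independent, bounded,
centered variables. Hence
\[
 \langle\phi,S^2\phi\rangle=\nu:=\sum_{j\le n}(1-\mu_j^2),\qquad
 |\langle\phi,S^3\phi\rangle|\le2n,\qquad |S^k\phi|\le Cn^{k/2}\quad(k\le4).
\]
Since $\E a^2\le N$, we get $\E|G^2\phi|\le CN^{-2}(n^2+n\E a^2)\le Cn/N$. Moreover
$\E[a\mid\cY_1]=\Sigma:=\sum_{l\le N}\mu_l$. It follows that
\[
 \E\|\rho_1^{N:n}-\Gamma_1^n\|_1\ge\frac{\E(\nu|\Sigma|)-n}{N\sqrt n}-\frac{Cn}N.
\]
By independence and Khintchine's inequality,
\[
 \E(\nu|\Sigma|)\ge n\,\E(1-\mu_1^2)\Big(\E\Big|\sum_{l\ge2}\mu_l\Big|-1\Big)
 \ge c_0n\sqrt N-n.
\]
The error is thus at least $c_0\sqrt{n/N}-Cn/N$. This proves the claim for
$n\le c_1N$, with $c_1>0$ small. The error is nondecreasing in $n$, so the claim
extends to all $n\le N$ once $N\ge1/c_1$.
\end{proof}

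\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $\pi_u:=\operatorname{diag}(u,1-u)$, and take
\[
 \gamma_0:=\pi_s,\qquad
 \rho_0^N:=\tfrac12\big(\pi_0^{\otimes N}+\pi_{2s}^{\otimes N}\big).
\]
Then $\rho_0^{N:2}-\gamma_0^{\otimes2}=s^2\sZ\otimes\sZ$, so $\delta_N^{(2)}=4s^2$
and $\varepsilon_N\le5s^2$. By monotonicity in $n$, it suffices to prove a lower
bound $cns$ when $ns\le1$. Let $F$ and $F'$ be the probabilities that
$\rho_1^{N:n}$ and $\Gamma_1^n$ assign to the event that some spin equals $+1$.
Then $\|\rho_1^{N:n}-\Gamma_1^n\|_1\ge|F-F'|$.

A single filter started at $\pi_u$ gives the spin $+1$ the weight
$u\ell/(1-u+u\ell)\ge u\min\{1,\ell\}$, where $\ell:=e^{2Y_1}$. Under its own
observation law, $Y_1\ge B_1-1\ge-3$ with probability at least $15/16$. Each
$\gamma_1^j$ has the law of this filter with $u=s$. By Markov's inequality, with
probability at least $7/8$, at least half of $\gamma_1^1,\dots,\gamma_1^n$ have
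weight at least $e^{-6}s$. On this event,
\[
 F'\ge1-\exp(-e^{-6}ns/2)\ge c_2ns,\qquad c_2:=e^{-6}/4.
\]

Write $\PP=\frac12(\PP_0+\PP_1)$ according to the two components of $\rho_0^N$.
Under $\PP_0$, the variables $\ell_j:=e^{2Y_1^j}$ are i.i.d.\ with mean one. Bayes'
formula gives
\[
 F\le4s\,\mathsf L\sum_{j\le n}\ell_j,\qquad
 \mathsf L:=\frac{\dd\PP_1}{\dd\PP_0}=\prod_{j\le N}\big(1+2s(\ell_j-1)\big).
\]
The inequality $\sqrt{1+y}\le1+y/2-y^2\mathbf 1_{y\le0}/8$, valid for $y\ge-1$,
yields $\E_{\PP_0}\sqrt{\mathsf L}\le e^{-c_3Ns^2}\le e^{-c_3K^2}$. By Markov's
inequality, with $\PP_0$-probability at least $1/2$ we have both
$\mathsf L\le16e^{-2c_3K^2}$ and $\sum_{j\le n}\ell_j\le4n$. For $K$ large, it
follows that $\PP(F\le c_2ns/2)\ge1/4$. Hence $F'-F\ge c_2ns/2$ with probability
at least $1/8$, which proves the bound.
\end{proof}

\appendix

\section{Filtering equations}\label{app:filter}

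\subsection{The linear equation}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Equation \eqref{eq:SSE} has bounded linear coefficients. It has a unique
continuous solution, and $\sup_t|\Psi_t|$ has moments of all orders \cite{DPZ}.
The drift of $|\Psi_t|^2$ vanishes, so this process is a martingale.

Apply It\^o's formula to $\langle\Psi_t,A\Psi_t\rangle$ for bounded $A$ on $\HH^N$.
The operation $\E_U$ annihilates the $\dd U$ integrals and commutes with the other
integrals. Thus $\widehat\rho$, which is continuous in trace norm by dominated
convergence, solves the Zakai equation
\begin{equation}\label{eq:zakai}
 \dd\widehat\rho=\Big(-\ii[H,\widehat\rho]+\sum_{a,j}\cD_{M_j^a}(\widehat\rho)\Big)\dd t
 +\sum_{k\le m,\,j}\big(M_j^k\widehat\rho+\widehat\rho M_j^{k*}\big)\dd Y^{k,j}.
\end{equation}
This equation is linear with bounded coefficients on the Hilbert--Schmidt space.
Its solution is therefore unique and linear in the initial condition, which
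defines $\Phi_t$. Positivity is clear from \eqref{eq:filter}.

The choice $A=I$ gives $\dd Z=\sum_jb(\widehat\rho^{(j)})\cdot\dd Y^j$, with
$|b(\widehat\rho^{(j)})|\le2\sqrt\Lambda Z$. So $Z$ is a stochastic exponential with
bounded integrand, and hence a positive martingale. Girsanov's theorem and
It\^o's formula for $\widehat\rho/Z$ give the last assertion.
\end{proof}

\subsection{Stability with respect to the drift of the record}

In the next lemma, $\Pi$ is the one-particle filter for an arbitrary bounded,
strongly continuous Hamiltonian $H_t$. The proof adapts \cite[Lemma 5.2]{Guo}. We
compare purifications rather than states, which removes the dimension from the
constant.

\begin{lemma}\label{lem:stability}
Let $W^1,\dots,W^n$ be independent $\mathbb R^m$-valued Brownian motions in some
filtration. Let $\beta^j,\beta'^j$ be progressive processes bounded by
$2\sqrt\Lambda$. Put $\pi^j:=\Pi(W^j+\int_0^\cdot\beta_s^j\dd s)$, and define
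$\pi'^j$ likewise. Then, for $t\le T$,
\[
 \E\sup_{s\le t}\bigg[\Big\|\bigotimes_j\pi_s^j-\bigotimes_j\pi_s'^j\Big\|_1
 +\Big(\sum_j\|\pi_s^j-\pi_s'^j\|_1^2\Big)^{1/2}\bigg]
 \le C\,\E\int_0^t|\beta_s-\beta'_s|\,\dd s,
\]
where $|\cdot|$ is the Euclidean norm on $\mathbb R^{mn}$.
\end{lemma}

\begin{proof}
By Girsanov's theorem the records have laws equivalent to Wiener measure, so the
filters are well defined. Adjoin independent Brownian motions $U^j$ on a product
space. Let $\psi^j$ solve the one-particle equation \eqref{eq:SSE} driven by
$(W^j+\int\beta^j,U^j)$, starting from a fixed purification of $\gamma_0$. Then
$\phi^j:=\psi^j/(\E_U|\psi^j|^2)^{1/2}$ is a unit vector of
$L^2(\dd U^j;\HH\otimes\KK)$ that purifies $\pi^j$. Omitting $j$ and writing
$b=b(\pi)$, It\^o's formula gives
\[
 \dd\phi=\big(-\ii H+G(b,\beta)\big)\phi\,\dd t
 +\sum_{k\le m}\big(M^k-\tfrac12b_k\big)\phi\,\dd W^k
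 +\sum_{k\le m}M^{m+k}\phi\,\dd U^k,
\]
where
\[
 G(b,\beta):=-\tfrac12\sum_aM^{a*}M^a+\sum_{k\le m}\big(\beta_k-\tfrac12b_k\big)M^k
 +\tfrac38|b|^2-\tfrac12b\cdot\beta.
\]
For $|b|,|\beta|\le2\sqrt\Lambda$, the map $G$ is bounded and Lipschitz in
operator norm, with constants depending only on $\Lambda$.

Set $x_j:=\E_U|\phi^j-\phi'^j|^2$. Then $\|\pi^j-\pi'^j\|_1\le2\sqrt{x_j}$, so
$|b(\pi^j)-b(\pi'^j)|\le C\sqrt{x_j}$. Apply It\^o's formula to
$|\phi^j-\phi'^j|^2$ and take $\E_U$. The Hamiltonian drops out, and
\[
 \dd x_j=a_j\,\dd t+s_j\cdot\dd W^j,\qquad
 |a_j|\le C\big(x_j+\sqrt{x_j}\,|\beta^j-\beta'^j|\big),\qquad|s_j|\le Cx_j.
\]
For $\epsilon>0$, let $y:=(\epsilon+\sum_jx_j)^{1/2}$, a bounded process. By
concavity of the square root and Cauchy--Schwarz, its drift is at most
$C(y+|\beta-\beta'|)$. Its diffusion coefficient has norm at most $Cy$. The
Burkholder--Davis--Gundy inequality gives
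\[
 \E\sup_{s\le t}y_s\le\sqrt\epsilon+C\,\E\int_0^t\big(y_s+|\beta_s-\beta'_s|\big)\dd s
 +C\,\E\Big(\int_0^ty_s^2\,\dd s\Big)^{1/2}.
\]
The last term is at most $\frac12\E\sup_{s\le t}y_s+C\,\E\int_0^ty_s\dd s$.
Gronwall's lemma and the limit $\epsilon\to0$ give the stated bound for
$(\sum_jx_j)^{1/2}$. Finally, with inner products in $L^2(\dd U^j;\HH\otimes\KK)$,
\[
 \Big\|\bigotimes_j\pi^j-\bigotimes_j\pi'^j\Big\|_1^2
 \le4\Big(1-\prod_j|\langle\phi^j,\phi'^j\rangle|^2\Big)\le4\sum_jx_j.\qedhere
\]
\end{proof}

\subsection{Well-posedness and the innovation coupling}

For a given Hamiltonian, a state-valued process $\pi$ solves the one-particle
Belavkin equation driven by $W$ if and only if
\begin{equation}\label{eq:fixed}
 \pi=\Pi(Y),\qquad Y:=W+\int_0^\cdot b(\pi_s)\,\dd s.
\end{equation}
Sufficiency is It\^o's formula for $\widehat\rho/Z$. For necessity, the product of
$\pi$ with the stochastic exponential of $\int b(\pi)\cdot\dd Y$ solves
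\eqref{eq:zakai}, whose solution is unique.

Consider the map $\beta\mapsto b(\Pi(W+\int\beta))$ on progressive processes
bounded by $2\sqrt\Lambda$. By Lemma~\ref{lem:stability}, it is a contraction for
the norm $\E\int_0^Te^{-\lambda t}|\beta_t|\dd t$ when $\lambda$ is large. So
\eqref{eq:fixed} has a unique solution, adapted to $W$. Regarding $\HH^N$ as a
single particle gives the same conclusion for \eqref{eq:N}.

The mean of any solution of \eqref{eq:MF} solves
$\dot\xi=-\ii[V^\xi,\xi]+\sum_k\cD_{L^{(k)}}(\xi)$. This equation is locally
Lipschitz in trace norm. Its solution remains a state, since it solves a linear
Lindblad equation, and so it is global and unique. Conversely, the filter with
Hamiltonian $V^{\xi_t}$ has mean $\xi_t$, by uniqueness for that linear equation.
Thus \eqref{eq:MF} is well posed.

\begin{proof}[Proof of Lemma~\ref{lem:innovation}]
Apply Lemma~\ref{lem:stability} with $\beta^j=b(\rho^{N:(j)})$ and
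$\beta'^j=b(\gamma^j)$. Then $\pi^j=\overline\gamma^j$, and $\pi'^j=\gamma^j$ by
\eqref{eq:fixed}. Since
\[
 |\beta_t-\beta'_t|\le2\sqrt\Lambda\,\Big(\Delta_t
 +\Big(\sum_{j\le n}\|\overline\gamma_t^j-\gamma_t^j\|_1^2\Big)^{1/2}\Big),
\]
Gronwall's lemma gives the result.
\end{proof}

\section{Fluctuations at infinite rank}

\begin{lemma}\label{lem:infinite}
Let $\gamma_0$ be any fixed state. If the $\rho_0^N$ are permutation invariant and
$\delta_N^{(2)}\to0$, then $\ff_N\to0$.
\end{lemma}

\begin{proof}
We first show that $\delta_N^{(k)}\to0$ for each $k$, following
\cite[Lemma C.1]{Guo}. For bounded self-adjoint $A$ and
$\overline A:=N^{-1}\sum_jA_j$, we have
$|(\overline A-\Tr(\gamma_0A))\Psi_0|^2\le4\|A\|^2\varepsilon_N$. Hence, for any
such $A^1,\dots,A^k$,
\[
 \Tr\big(\rho_0^{N:k}A^1\otimes\cdots\otimes A^k\big)
 =\langle\Psi_0,\overline{A^1}\cdots\overline{A^k}\,\Psi_0\rangle+O(1/N)
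 \longrightarrow\prod_i\Tr(\gamma_0A^i).
\]
So for each finite-rank projection $P$, the compression of $\rho_0^{N:k}$ by
$P^{\otimes k}$ converges to that of $\gamma_0^{\otimes k}$. Using
\eqref{eq:gentle} and letting $P$ increase to $I$ gives $\delta_N^{(k)}\to0$.

Next we apply Spohn's hierarchy argument \cite{Spohn} to the exterior state
$\varrho_t$ of Section~\ref{subsec:closed}, with $|J|\le N/2$. By
Lemma~\ref{lem:closed},
\[
 \ii\,\partial_t\varrho^{(k)}
 =\frac1N\Big[\sum_{j<l\le k}\widetilde w_{jl}-\sum_{j\le k}\widetilde v_j,\,
 \varrho^{(k)}\Big]
 +\frac{N-|J|-k}N\sum_{j\le k}\Tr_{k+1}\big[\widetilde w_{j,k+1},\,
 \varrho^{(k+1)}-g^{\otimes(k+1)}\big].
\]
The term $g^{\otimes(k+1)}$ contributes zero because $\widetilde w$ is centered.
Put
\[
 e_k(t):=\limsup_{N\to\infty}\ \sup_{|J|\le N/2,\ s\le t}
 \|\varrho_s^{(k)}-g^{\otimes k}\|_1\le2.
\]
By Fatou's lemma, $e_k(t)\le e_k(s)+8\|V\|k\int_s^te_{k+1}$ for $s\le t$. If all
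$e_k(s)$ vanish, then $i$ iterations give
\[
 e_k(t)\le2\binom{k+i-1}{i}\big(8\|V\|(t-s)\big)^i,
\]
which tends to zero as $i\to\infty$ when $8\|V\|(t-s)<1$. All $e_k(0)$ vanish by
\eqref{eq:initial}, so finitely many such steps give $e_k(T)=0$.

Finally, if $B$ is centered, then $\Tr(g^{\otimes3}B_{12}^*B_{13})=0$. For
$\|B\|\le1$ and $j\notin J$, expanding the square gives
\[
 \Big\|\frac1N\sum_{l\notin J\cup\{j\}}B_{jl}\Theta_t^J\Big\|^2
 \le\frac1N+\|\varrho_t^{(3)}-g^{\otimes3}\|_1.
\]
Since $e_3(T)=0$, we conclude that $\ff_N\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ana} I.~Anapolitanos, \emph{Rate of convergence towards the Hartree--von
Neumann limit in the mean-field regime}, Lett. Math. Phys. \textbf{98} (2011).

\bibitem{BG} A.~Barchielli and M.~Gregoratti, \emph{Quantum Trajectories and
Measurements in Continuous Time}, Lecture Notes in Physics 782, Springer, 2009.

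\bibitem{BGH} A.~de~Bouard, G.~Guo and T.~H\'erouard, \emph{Infinite dimensional
mean-field Belavkin equation: well-posedness and derivation}, arXiv:2507.19231.

\bibitem{CL} F.~Carollo and I.~Lesanovsky, \emph{Exactness of mean-field equations
for open Dicke models with an application to pattern retrieval dynamics},
arXiv:2009.13932.

\bibitem{DPZ} G.~Da~Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite
Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Guo} G.~Guo, \emph{Propagation of chaos for Belavkin equations beyond pure
states}, arXiv:2606.29557.

\bibitem{HP} R.~L.~Hudson and K.~R.~Parthasarathy, \emph{Quantum Ito's formula and
stochastic evolutions}, Comm. Math. Phys. \textbf{93} (1984), 301--323.

\bibitem{Kar} S.~Kar, \emph{A dynamic central limit theorem for mean-field quantum
filtering}, arXiv:2609.13346.

\bibitem{KP} A.~Knowles and P.~Pickl, \emph{Mean-field dynamics: singular potentials
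and rate of convergence}, Comm. Math. Phys. \textbf{298} (2010), 101--138.

\bibitem{KU} M.~Koashi and M.~Ueda, \emph{Reversing measurement and probabilistic
quantum error correction}, Phys. Rev. Lett. \textbf{82} (1999), 2598.

\bibitem{K21} V.~N.~Kolokoltsov, \emph{The law of large numbers for quantum
stochastic filtering and control of many-particle systems}, Theoret. and Math.
Phys. \textbf{208} (2021).

\bibitem{K22} V.~N.~Kolokoltsov, \emph{Quantum mean-field games}, Ann. Appl. Probab.
\textbf{32} (2022), 2254--2288.

\bibitem{K26} V.~N.~Kolokoltsov, \emph{Quantum filtering and propagation of chaos
for open quantum systems, with applications to quantum feedback control and
quantum mean-field games}, arXiv:2607.08507.

\bibitem{KJ} A.~N.~Korotkov and A.~N.~Jordan, \emph{Undoing a weak quantum
measurement of a solid-state qubit}, arXiv:cond-mat/0606713.

\bibitem{LW} H.~Liang and Z.~Wang, \emph{Purified projection method and Uhlmann
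fidelity for mixed Hartree dynamics}, arXiv:2605.28685.

\bibitem{MPV} M.~M\'ezard, G.~Parisi and M.~A.~Virasoro, \emph{Spin Glass Theory and
Beyond}, World Scientific, 1987.

\bibitem{Pickl} P.~Pickl, \emph{A simple derivation of mean field limits for quantum
systems}, Lett. Math. Phys. \textbf{97} (2011), 151--164.

\bibitem{Spohn} H.~Spohn, \emph{Kinetic equations from Hamiltonian dynamics:
Markovian limits}, Rev. Mod. Phys. \textbf{52} (1980), 569--615.

\end{thebibliography}
\end{document}
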